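\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathsf A}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\VaR}{VaR}
\DeclareMathOperator{\RVaR}{RVaR}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{The Elicitation Complexity of Range Value at Risk\\ and Other $L$-Functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Range Value at Risk (RVaR) is not elicitable, but Fissler and Ziegel showed that it becomes elicitable when reported together with two quantiles. We prove that three components are necessary. More generally, we determine the elicitation complexity of every finite collection of $L$-functionals. It is the dimension of the space spanned by their weighting measures and by the point masses at the levels where some weight is not locally constant. The lower bound holds for identifiable reports, for continuous reports, and for arbitrary reports elicited by a lower semicontinuous expected score on a $\sigma$-compact domain. As a consequence, we characterise the jointly elicitable vectors of $L$-functionals on rich classes of smooth distributions. We also show that the triplet of Fissler and Ziegel is, up to relabelling, the only identifiable or continuous report of minimal dimension, and we describe all of its consistent scoring functions without any smoothness or continuity assumption on the score.
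\end{abstract}

\noindent\textit{MSC2020 classes:} 62C99; 62G35; 62P05; 91G70

\section{Introduction}

Value at Risk (VaR) and Expected Shortfall (ES) dominate the practice of risk measurement. \citet{CDS2010} proposed Range Value at Risk, $\RVaR_{\alpha,\beta}$, the average of $\VaR_u$ over $\alpha<u<\beta$, as a robust alternative to ES. For $\beta=1-\alpha$ it is the trimmed mean of classical statistics. All three are \emph{$L$-functionals}, that is, weighted integrals of the quantile function. So are the Winsorized mean, the Gini deviation and, on distributions with a positive density on $\R$, the usual distortion risk measures.

Ranking forecasts of a functional, or fitting a regression model for it by $M$-estimation, calls for a scoring function whose expectation is uniquely minimised by the correct forecast \citep{Gneiting2011,NZ2017}. Functionals with such a score are called \emph{elicitable}. They have convex level sets \citep{Osband1985}, and among distortion risk measures this essentially leaves the mean and the quantiles \citep{KP2016,WZ2015}. The remedy is to elicit a vector from which the target can be computed. The least possible dimension of that vector is the \emph{elicitation complexity} of the target \citep{LPS2008,FK2021}.

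\citet{FZ2016} proved that the pair (VaR, ES) is elicitable. \citet[Theorem 3.2]{FZ2021} did the same for $(\VaR_\alpha,\VaR_\beta,\RVaR_{\alpha,\beta})$, so that RVaR has complexity \emph{at most} three. Their Theorem 3.5 characterises the strictly consistent scores for this triplet under differentiability assumptions on the expected score. The upper bound has since been extended to linear combinations of Bayes risks \citep{FK2021}, and related constructions cover general tail risk measures \citep{FLWW2024}.

Less is known about lower bounds. \citet{FK2021} give sharp bounds for Bayes risks, including ES and spectral risk measures, when the elicited vector is identifiable. \citet{FFW2021} develop lower bounds for convex scores and also apply them to Bayes risks. A Bayes risk is concave in the distribution, whereas RVaR is neither concave nor convex. \citet{Jia2026} recently settled the case of central and standardised moments, assuming identifiability, continuous differentiability or definability. For RVaR, \citet{WW2020} showed that level sets remain non-convex if one of the two quantiles is added. They also characterised convex level sets for single signed Choquet integrals, and for pairs in which one component is a quantile. These results do not exclude that some other pair elicits RVaR, and to our knowledge this question has remained open.

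This paper strengthens the results of \citet{FZ2021} in three ways.
\begin{enumerate}[(1)]
\item We find the exact elicitation complexity of every vector of $L$-functionals (Theorem \ref{thm:main}). For RVaR it equals three (Corollary \ref{cor:rvar}). The lower bound does not require identifiability, and it identifies the elicitable vectors of $L$-functionals in every dimension (Corollary \ref{cor:joint}).
\item Every identifiable or continuous elicitable vector that determines RVaR also determines $\VaR_\alpha$ and $\VaR_\beta$. If it has three components, it is a relabelling of the triplet (Theorem \ref{thm:unique}).
\item We characterise all consistent scores for the triplet, strict or not, assuming only that they are integrable (Theorem \ref{thm:scores}).
\end{enumerate}

Section \ref{sec:notation} fixes the notation and the richness conditions on the class of distributions. Section \ref{sec:results} contains the results on complexity, and Section \ref{sec:scores} those on scoring functions. Section \ref{sec:discussion} discusses consequences and limitations. Two technical arguments are deferred to the Appendix.

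\section{Notation and Definitions}\label{sec:notation}

\subsection{$L$-functionals and their knots}

We identify distributions with their distribution functions, and write $\F_\infty$ for the class of distributions with a strictly positive $C^\infty$ density on $\R$. For $u\in(0,1)$ let $\VaR_u(F)=\inf\{x\mid F(x)\ge u\}$. A finite signed measure $\mu$ on $(0,1)$ defines the $L$-functional
\[
\rho_\mu(F)=\int_{(0,1)}\VaR_u(F)\dd\mu(u).
\]
If $\mu$ has density $w$, we also write $\rho_w$. Thus $\RVaR_{\alpha,\beta}=\rho_w$ for $w=\one_{(\alpha,\beta]}/(\beta-\alpha)$, where $0<\alpha<\beta<1$ throughout.

\begin{defn}
A level $u\in(0,1)$ is a \emph{knot} of $\mu$ if there is no neighbourhood of $u$ on which $\mu$ is a constant multiple of Lebesgue measure.
\end{defn}

We study $T=(\rho_{\mu_1},\dots,\rho_{\mu_d})$ for linearly independent $\mu_1,\dots,\mu_d$. Let $K$ be the set of levels that are knots of at least one $\mu_i$, and put
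\begin{equation}\label{eq:kappa}
W=\spn\{\mu_1,\dots,\mu_d\},\qquad \kappa=\dim\big(W+\spn\{\delta_u\mid u\in K\}\big).
\end{equation}
If $K$ is infinite, then $\kappa=\infty$. If $K=\{\alpha_1<\dots<\alpha_m\}$ with $m\ge0$, each $\mu\in W$ has the form
\begin{equation}\label{eq:mu}
\mu=\sum_{j=1}^m c_j\delta_{\alpha_j}+w(u)\dd u,
\end{equation}
where $w$ is a step function that jumps only in $K$. Let $w_1,\dots,w_r$ be a basis of the space of step functions arising in this way. Then $\kappa=m+r$, and we define
\[
T^*=(\VaR_{\alpha_1},\dots,\VaR_{\alpha_m},\rho_{w_1},\dots,\rho_{w_r}).
\]
The functional $T$ is a linear function of $T^*$. In turn, $T^*$ is a linear function of $T$ and the $m$ quantiles. For $T=\RVaR_{\alpha,\beta}$ we get $\kappa=3$ and $T^*=(\VaR_\alpha,\VaR_\beta,\RVaR_{\alpha,\beta})$.

Unless stated otherwise, $\F\subseteq\F_\infty$ is a non-empty convex class with $\int|\VaR_u(F)|\dd|\mu_i|(u)<\infty$ for all $F\in\F$ and all $i$. Lower bounds require $\F$ to be rich, and either of the following conditions will do.
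\begin{itemize}
\item[(R1)] If $F\in\F$, $G\in\F_\infty$ and $G'\le cF'$ for some constant $c$, then $G\in\F$.
\item[(R2)] $\F$ contains all translates of one of its members, and every $\mu_i$ is concentrated on a compact subset of $(0,1)$.
\end{itemize}
Condition (R1) holds for $\F_\infty$ and for its subclasses defined by finiteness of moments. For RVaR, condition (R2) holds for the finite mixtures of Gaussian distributions.

\subsection{Elicitability and elicitation complexity}

Let $\Gamma\colon\F\to\A\subseteq\R^k$. For a function $S$ on $\A\times\R$ that is \emph{$\F$-integrable}, meaning that each $S(x,\cdot)$ is integrable under each $F\in\F$, write $\bar S(x,F)=\int S(x,y)\dd F(y)$. A real-valued $S$ is \emph{consistent} for $\Gamma$ if $\Gamma(F)$ minimises $\bar S(\cdot,F)$ over $\A$ for every $F\in\F$. It is \emph{strictly consistent} if the minimiser is unique, and then $\Gamma$ is \emph{elicitable}. We call $\Gamma$ \emph{identifiable} if there is an $\F$-integrable $V\colon\A\times\R\to\R^k$ such that $\bar V(x,F)=0$ exactly when $x=\Gamma(F)$. Either property makes the level sets of $\Gamma$ convex.

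Since $\R^k$ can be encoded in $\R$, counting dimensions is meaningful only under some regularity condition \citep{FK2021}. We consider three alternatives.
\begin{itemize}
\item[(I)] $\Gamma$ is identifiable.
\item[(C)] $\Gamma$ has convex level sets, and for any $G_1,\dots,G_n\in\F$ the map $\theta\mapsto\Gamma(\sum_l\theta_lG_l)$ is continuous on the unit simplex.
\item[(S)] $\A$ is $\sigma$-compact, and $\Gamma$ has a strictly consistent score $S$ such that $\bar S(\cdot,F)$ is lower semicontinuous for all $F\in\F$.
\end{itemize}
Condition (S) asks nothing of $\Gamma$ beyond the existence of $S$. On an open or closed domain it covers, by Fatou's lemma, all non-negative scores that are lower semicontinuous in the forecast. It also covers all scores that are convex in the forecast on $\R^k$.

\begin{defn}
The \emph{elicitation complexity} of $T$ with respect to (I), (C) or (S) is the least $k$ such that $T=\psi\circ\Gamma$ for some map $\psi$ and some elicitable $\Gamma\colon\F\to\A\subseteq\R^k$ satisfying that condition. It is $\infty$ if there is no such $k$.
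\end{defn}

Every $\rho_{\mu}$ that is integrable on $\F$ in the above sense has the continuity property in (C). Indeed, a quantile of a mixture is continuous in the weights and lies between the smallest and the largest of the corresponding quantiles of the components, so dominated convergence applies.

\section{Elicitability and complexity results}\label{sec:results}

We begin with the upper bound. It is a variant of the constructions of \citet{FZ2016,FZ2021} and \citet{FK2021}, included for completeness. Let $S_\alpha(x,y)=(x-y)^+-\alpha x$.

\begin{prop}\label{prop:upper}
Let $K$ be finite. Then $T^*\colon\F\to\R^\kappa$ is elicitable and satisfies \textup{(I)}, \textup{(C)} and \textup{(S)}. Here $\F$ may be any convex class of continuous, strictly increasing distribution functions satisfying the integrability condition.
\end{prop}

\begin{proof}
Write $w_i(u)=b_i+\sum_jb_{ij}\one\{u\le\alpha_j\}$ and set $U_i(x,y)=b_iy-\sum_jb_{ij}S_{\alpha_j}(x_j,y)$ for $x\in\R^m$. Let $T^*(F)=(t,\zeta)\in\R^m\times\R^r$. Then
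\[
U_i(t,\VaR_u(F))=w_i(u)\VaR_u(F)-\sum_jb_{ij}t_j\big(\one\{u\le\alpha_j\}-\alpha_j\big),
\]
and integrating over $u$ gives $\bar U_i(t,F)=\zeta_i$. The bounded function $S_{\alpha_j}(x_j,\cdot)-S_{\alpha_j}(t_j,\cdot)$ has expectation $D_j=\int_{t_j}^{x_j}(F(y)-\alpha_j)\dd y$, which is positive unless $x_j=t_j$. Hence $\bar U_i(x,F)=\zeta_i-\sum_jb_{ij}D_j$, and the functions $\one\{y\le x_j\}-\alpha_j$ and $z_i-U_i(x,y)$ identify $T^*$. This gives (I), and with it (C).

With $\phi(z)=\sqrt{1+z^2}$ and $c=1+\sum_{i,j}|b_{ij}|$, put
\[
S(x,z,y)=c\sum_j\big(S_{\alpha_j}(x_j,y)-S_{\alpha_j}(0,y)\big)+\sum_i\Big(\phi'(z_i)\big(z_i-U_i(x,y)\big)-\phi(z_i)\Big).
\]
Then $\bar S(x,z,F)-\bar S(t,\zeta,F)$ equals
\[
\sum_j\Big(c+\sum_ib_{ij}\phi'(z_i)\Big)D_j+\sum_i\big(\phi(\zeta_i)-\phi(z_i)-\phi'(z_i)(\zeta_i-z_i)\big).
\]
This is continuous in $(x,z)$ and, as $|\phi'|<1$, positive unless $(x,z)=(t,\zeta)$.
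\end{proof}

Our main result says that nothing smaller works.

\begin{thm}\label{thm:main}
Assume \textup{(R1)} or \textup{(R2)}. If $T=\psi\circ\Gamma$, where $\Gamma\colon\F\to\A\subseteq\R^k$ satisfies one of \textup{(I)}, \textup{(C)}, \textup{(S)}, then $k\ge\kappa$. Consequently, the elicitation complexity of $T$ equals $\kappa$ with respect to each of the three conditions.
\end{thm}

The proof compares two bounds on the codimension of a level set of $\Gamma$. For a convex set $C\subseteq\F$ and $F\in C$, let
\[
L(C,F)=\{h\colon\R\to\R\mid F+th\in C\text{ for all $t$ near }0\}.
\]
By convexity this is a linear space, and its elements are smooth. We write $C_F$ for the level set of $\Gamma$ containing $F$. The first lemma bounds the codimension from above.

\begin{lem}\label{lem:codim}
Let $\Gamma\colon\F\to\A\subseteq\R^k$ satisfy \textup{(I)}, \textup{(C)} or \textup{(S)}. Let $F\in\F$ and let $E\subseteq L(\F,F)$ be a finite-dimensional space. Then there are arbitrarily small $h\in E$ such that, for $G=F+h$, we have $E\subseteq L(\F,G)$ and $E\cap L(C_G,G)$ has codimension at most $k$ in $E$. Under \textup{(I)} or \textup{(C)} one can take $G=F$.
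\end{lem}

\begin{proof}
Let $O$ be an open ball about $0$ in $E$, so small that $F+O$ lies in the convex hull of finitely many members of $\F$. Then $E\subseteq L(\F,F+h)$ for all $h\in O$.

Under (I), the map $h\mapsto\bar V(\Gamma(F),F+h)$ is the restriction to $O$ of a linear map $E\to\R^k$, whose kernel lies in $L(C_F,F)$.

Under (C), the map $h\mapsto\Gamma(F+h)$ is continuous on $O$. Let $E'\subseteq E$ be a subspace of dimension $k+1$. By the Borsuk--Ulam theorem, a continuous map from a $k$-dimensional sphere to $\R^k$ takes the same value at some pair of antipodal points \citep{Mat2003}. Applied to a small sphere in $E'$, it yields $h\in E'\setminus\{0\}$ with $\Gamma(F+h)=\Gamma(F-h)$. Level sets are convex, so $\Gamma$ is constant on the segment between these two points, and this segment contains $F$. Hence $h\in L(C_F,F)$. A subspace that meets every $(k+1)$-dimensional subspace non-trivially has codimension at most $k$.

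Under (S), Lemma \ref{lem:baire} in the Appendix provides a ball inside $O$ on which $h\mapsto\Gamma(F+h)$ is continuous. Apply the preceding argument at its centre.
\end{proof}

Next we choose the directions in which to perturb. Let $\D=C_c^\infty(\R)$ if we work under (R1), and $\D=\spn\{F-G\mid F,G\in\F\}$ if we work under (R2). We equip $C^\infty(\R)$ with locally uniform convergence of all derivatives.

\begin{lem}\label{lem:approx}
Let $F\in\F$ and $v_1,\dots,v_N\in C_c^\infty(\R)$. There are $G\in\F$ and $e_1,\dots,e_N\in\D\cap L(\F,G)$ arbitrarily close to $F$ and $v_1,\dots,v_N$, respectively. Under \textup{(R1)} one can take $G=F$ and $e_n=v_n$.
\end{lem}

The proof is in the Appendix. For $G\in\F$, $q(u)=\VaR_u(G)$, $g,h\in\D$, and $\mu$ in the space $W+\spn\{\delta_u\mid u\in K\}$, define
\begin{equation}\label{eq:derivs}
\ell^\mu_G(g)=-\int\frac{g}{G'}(q(u))\dd\mu(u),\qquad
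B^\mu_G(g,h)=\int\frac{\mathrm d}{\mathrm du}\Big[\frac{gh}{G'}(q(u))\Big]\dd\mu(u).
\end{equation}
Under either richness condition, only a compact subset of $(0,1)$ contributes. Both expressions are therefore continuous in $G$. Under (R2) they are defined for all $g,h\in C^\infty(\R)$ and are jointly continuous in $(G,g,h)$.

Let $g\in\D\cap L(\F,G)$. By the implicit function theorem, $q_t(u)=\VaR_u(G+tg)$ is smooth in $(t,u)$. Differentiating $G(q_t)+tg(q_t)=u$ at $t=0$ gives $\partial_tq_t=-(g/G')(q)$ and $\partial_t^2q_t=(g^2/G')'(q)/G'(q)$. Thus
\begin{equation}\label{eq:taylor}
\frac{\mathrm d}{\mathrm dt}\Big|_{t=0}\rho_\mu(G+tg)=\ell_G^\mu(g),\qquad
\frac{\mathrm d^2}{\mathrm dt^2}\Big|_{t=0}\rho_\mu(G+tg)=B_G^\mu(g,g).
\end{equation}
For $\mu$ as in \eqref{eq:mu} and $x_j=\VaR_{\alpha_j}(G)$, the first derivative reads
\begin{equation}\label{eq:ell}
\ell^\mu_G(g)=-\sum_{j=1}^mc_j\frac{g(x_j)}{G'(x_j)}-\int_\R w(G(y))g(y)\dd y.
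\end{equation}

For RVaR, $B_G^\mu$ is a difference of two squares and vanishes on a hyperplane, so second derivatives alone cannot give the bound three. The next lemma uses derivatives of higher order to show that the quantiles at the knots cannot move within a level set.

\begin{lem}\label{lem:jets}
Let $K$ be finite. Let $T$ be constant on a convex set $C\subseteq\F$, let $G\in C$, and put $x_j=\VaR_{\alpha_j}(G)$. Suppose that $E\subseteq\D$ is a finite-dimensional space on which the functionals
\begin{equation}\label{eq:jets}
g\mapsto g^{(n)}(x_j),\qquad 0\le n\le k+1,\quad1\le j\le m,
\end{equation}
are linearly independent, and that $L=E\cap L(C,G)$ has codimension at most $k$ in $E$. Then $h(x_j)=0$ for all $h\in L(C,G)$ and all $j$.
\end{lem}

\begin{proof}
Suppose $h\in L(C,G)$ and $h(x_j)\ne0$. Choose $\mu\in W$ with a knot at $\alpha_j$ and write it as in \eqref{eq:mu}. If $d_l$ denotes the jump of $w$ at $\alpha_l$, then $(c_j,d_j)\ne(0,0)$.

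Let $G_s=G+sh\in C$ for $|s|\le\varepsilon$. For $|s|<\varepsilon$, the distribution $G_s$ is a mixture of $G$ and one of $G_{\pm\varepsilon}$, with positive weight on $G$. Hence $L(C,G)\subseteq L(C,G_s)$, and \eqref{eq:taylor} gives $\ell^\mu_{G_s}(g)=0$ for all $g\in L$.

The quantiles $x_l(s)=\VaR_{\alpha_l}(G_s)$ are smooth in $s$, and $\xi:=x_j'(0)=-h(x_j)/G'(x_j)\ne0$. By \eqref{eq:ell}, for $g\in E$,
\[
\partial_s\ell^\mu_{G_s}(g)=\sum_{l=1}^m\Big(-c_l\,\partial_s\frac{g(x_l(s))}{G_s'(x_l(s))}+d_l\,g(x_l(s))\,x_l'(s)\Big).
\]
So for $1\le n\le k+1$, the functional $\Lambda_n(g)=\partial_s^n\ell^\mu_{G_s}(g)|_{s=0}$ is a linear combination of those in \eqref{eq:jets}. If $c_j\ne0$, the highest derivative of $g$ at $x_j$ that occurs in $\Lambda_n$ has order $n$ and coefficient $-c_j\xi^n/G'(x_j)\ne0$. If $c_j=0$, it has order $n-1$ and coefficient $d_j\xi^n\ne0$. In both cases $\Lambda_1,\dots,\Lambda_{k+1}$ are linearly independent on $E$. They all vanish on $L$, contradicting the bound on its codimension.
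\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $F\in\F$. Given $v_1,\dots,v_N\in C_c^\infty(\R)$, Lemmas \ref{lem:approx} and \ref{lem:codim} provide $G\in\F$ and $e_1,\dots,e_N\in\D$ with the following properties. They are arbitrarily close to $F$ and $v_1,\dots,v_N$, with $e_n=v_n$ under (R1), and
\begin{equation}\label{eq:EL}
L=E\cap L(C_G,G)\text{ has codimension at most $k$ in }E=\spn\{e_1,\dots,e_N\}.
\end{equation}
Since $T$ is constant on $C_G$, \eqref{eq:taylor} shows that $\ell^\mu_G(g)=B^\mu_G(g,g)=0$ for all $g\in L$ and $\mu\in W$.

\emph{Suppose first that $K$ is infinite.} Then some $\mu=\mu_i$ has infinitely many knots. Let $N=2k+1$ and choose disjoint open intervals $J_1,\dots,J_N\subseteq(0,1)$, each containing a knot of $\mu$. A measure whose distributional derivative vanishes on an interval is a multiple of Lebesgue measure there. So for each $n$ there is $\chi\in C_c^\infty(J_n)$ with $\int\chi'\dd\mu\ne0$. Put $g=F'\cdot(\chi\circ F)$, and take $h\in C_c^\infty(F^{-1}(J_n))$ equal to one on the support of $g$. Then $B_F^\mu(g,h)=\int\chi'\dd\mu\ne0$. By polarisation, $B_F^\mu(v_n,v_n)\neq0$ for some $v_n\in\{g+h,g-h\}$.

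The $v_n$ have disjoint supports, so the matrix $(B_F^\mu(v_n,v_{n'}))$ is diagonal and non-singular. By continuity we may take $(B^\mu_G(e_n,e_{n'}))$ to be non-singular as well. Then $B_G^\mu$ is a non-degenerate symmetric form on the $N$-dimensional space $E$, and a subspace on which it vanishes has dimension at most $N/2$. But $\dim L\ge N-k>N/2$ by \eqref{eq:EL}. Hence $K$ cannot be infinite.

\emph{Now let $K$ be finite.} Consider the $N=m(k+2)+r$ functionals
\begin{equation}\label{eq:system}
g\mapsto g^{(n)}(\VaR_{\alpha_j}(G))\quad(n\le k+1,\ j\le m),\qquad g\mapsto\int w_i(G(y))g(y)\dd y\quad(i\le r).
\end{equation}
For $G=F$ they are linearly independent on $C_c^\infty(\R)$. To see this, test a vanishing linear combination first against functions supported away from the quantiles, and use the independence of the $w_i$. Let $v_1,\dots,v_N\in C_c^\infty(\R)$ be a dual system. By continuity we may choose $G$ and $E$ in \eqref{eq:EL} such that the functionals \eqref{eq:system} are linearly independent on $E$.

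By Lemma \ref{lem:jets}, every $g\in L$ vanishes at the $m$ quantiles of $G$. Then \eqref{eq:ell} and $\ell_G^\mu(g)=0$ for all $\mu\in W$ give $\int w_i(G(y))g(y)\dd y=0$ for all $i$. So $m+r$ independent functionals vanish on $L$, and $k\ge m+r=\kappa$. The last assertion of the theorem follows from Proposition \ref{prop:upper}.
\end{proof}

\begin{cor}\label{cor:rvar}
Let $\mathcal G$ be a convex class of continuous, strictly increasing distribution functions that contains all translates of some member of $\F_\infty$. On $\mathcal G$, the elicitation complexity of $\RVaR_{\alpha,\beta}$ is exactly three with respect to each of \textup{(I)}, \textup{(C)} and \textup{(S)}.
\end{cor}

\begin{proof}
The three conditions are preserved under restriction to $\F=\mathcal G\cap\F_\infty$, which satisfies (R2). Theorem \ref{thm:main} gives the lower bound, and Proposition \ref{prop:upper} the upper bound.
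\end{proof}

By the same restriction argument, the lower bound holds on any convex class containing such a family of translates, including the class of all distributions. Table \ref{tab} lists further values of $\kappa$.

\begin{table}[ht]
\centering
\begin{tabular}{|l||c|c|c|}
\hline
Functional & $|K|$ & $r$ & Complexity\\\hline\hline
Mean & 0 & 1 & 1\\
VaR & 1 & 0 & 1\\
Interquartile range & 2 & 0 & 2\\
ES; mean absolute deviation about the median & 1 & 1 & 2\\
RVaR; trimmed mean; Winsorized mean & 2 & 1 & 3\\
RVaR over $n$ ranges with distinct endpoints, jointly & $2n$ & $n$ & $3n$\\
$\rho_w$ with $w$ continuous and non-constant (e.g.\ Gini) & $\infty$ & -- & $\infty$\\\hline
\end{tabular}
\caption{Elicitation complexities under (R1).}\label{tab}
\end{table}

When the question is whether $T$ itself is elicitable, no regularity condition is needed.

\begin{cor}\label{cor:joint}
Assume \textup{(R1)} or \textup{(R2)}. The following are equivalent:
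\textup{(a)} $T$ is elicitable;
\textup{(b)} $T$ is identifiable;
\textup{(c)} $T$ has convex level sets;
\textup{(d)} $\delta_u\in W$ for every $u\in K$.
\end{cor}

\begin{proof}
Both (a) and (b) imply (c). Under (c), $\Gamma=T$ satisfies (C), so $\dim W=d\ge\kappa$ by Theorem \ref{thm:main}. In view of \eqref{eq:kappa}, this is (d). Under (d), $K$ is finite and $T$ is an invertible linear transform of $T^*$. So (a) and (b) follow from Proposition \ref{prop:upper}.
\end{proof}

On smooth classes, this extends to all dimensions the one- and two-dimensional characterisations of \citet{WW2020}. Their results also cover discrete distributions, which we do not treat. We show next that the quantiles in $T^*$ cannot be replaced by other auxiliary functionals.

\begin{thm}\label{thm:unique}
Assume \textup{(R1)}. Let $T=\psi\circ\Gamma$, where $\Gamma\colon\F\to\A\subseteq\R^k$ satisfies \textup{(I)} or \textup{(C)}. Then $K$ is finite and $T^*$ is a function of $\Gamma$. If $k=\kappa$, then $\Gamma=\pi\circ T^*$ for a bijection $\pi\colon T^*(\F)\to\Gamma(\F)$.
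\end{thm}

\begin{proof}
$K$ is finite by Theorem \ref{thm:main}. Let $\Gamma(F)=\Gamma(G)$, $M=(F+G)/2$ and $x_j=\VaR_{\alpha_j}(M)$. Choose a finite-dimensional $E\subseteq C_c^\infty(\R)$ on which the functionals \eqref{eq:jets} are independent. By Lemmas \ref{lem:approx} and \ref{lem:codim}, the hypotheses of Lemma \ref{lem:jets} hold at $M\in C_M$. Since $G-F\in L(C_M,M)$, we obtain $F(x_j)=G(x_j)=\alpha_j$ for all $j$. Together with $T(F)=T(G)$, this yields $T^*(F)=T^*(G)$.

Now let $k=\kappa$, and let $F\ne G$ lie in the same level set $C^*$ of $T^*$. Fix $s\in(0,1)$ and put $F_s=(1-s)F+sG\in C^*$. Choose a $\kappa$-dimensional $E_0\subseteq C_c^\infty(\R)$ on which the $\kappa$ derivatives \eqref{eq:ell} of the components of $T^*$ at $F_s$ are independent. Then $E_0\cap L(C^*,F_s)=\{0\}$, whereas $G-F\in L(C^*,F_s)$. So $E_0+\R(G-F)$ has dimension $k+1$. By Lemma \ref{lem:codim} it contains a non-zero element $e+c(G-F)$, with $e\in E_0$, of $L(C_{F_s},F_s)$. The first part shows that $C_{F_s}\subseteq C^*$. Therefore $e\in L(C^*,F_s)$, so $e=0$ and $G-F\in L(C_{F_s},F_s)$.

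Thus $s\mapsto\Gamma(F_s)$ is locally constant on $(0,1)$, and hence equal there to some $x$. Under (C) this extends to $s\in\{0,1\}$ by continuity. Under (I) it extends because $\bar V(x,F_s)$ is affine in $s$. So $\Gamma(F)=\Gamma(G)$, and $\Gamma$ and $T^*$ have the same level sets.
\end{proof}

\begin{rem}
Counting the codimension of level sets is the method of \citet{FK2021} and \citet{FFW2021}. The strategy of first showing that every admissible report reveals an auxiliary quantity was used for the mean by Frongillo and Kash and by \citet{Jia2026}. For $k=1$, the passage from continuity and convex level sets to identifiability goes back to \citet{LPS2008} and \citet{SPWZ2014}. Lemma \ref{lem:codim} is a local substitute for it in any dimension.
\end{rem}

\begin{rem}
Neither regularity requirement in (S) can be dropped. There is a continuous bijection $\pi$ from a set $\A\subseteq\R$ of irrational numbers onto $\R^3$ \citep[Theorem 7.9]{Kechris1995}. If $S$ is the score of Proposition \ref{prop:upper} for the RVaR triplet, then $S(\pi(x),y)$ has a continuous expectation and elicits a real-valued functional that determines RVaR. Taking instead a Borel isomorphism $\pi\colon\R\to\R^3$ gives a measurable score on $\A=\R$ with the same effect.
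\end{rem}

\section{Characterisation of scoring functions}\label{sec:scores}

In this section $T=(\VaR_\alpha,\VaR_\beta,\RVaR_{\alpha,\beta})$, $\A=\{x\in\R^3\mid x_1<x_3<x_2\}$ and $\lambda=1/(\beta-\alpha)$. The triplet is identified by the function $V$ of \citet{FZ2021},
\begin{gather*}
V_1(x,y)=\one\{y\le x_1\}-\alpha,\qquad V_2(x,y)=\one\{y\le x_2\}-\beta,\\
V_3(x,y)=x_3+\lambda\big(S_\beta(x_2,y)-S_\alpha(x_1,y)\big).
\end{gather*}
The characterisations in \citet{FZ2016,FZ2021} and \citet{FLWW2024} rest on Osband's principle, which differentiates the expected score in the forecast. We use instead an envelope formula in the style of \citet{MS2002}, applied along mixtures of distributions. It holds for every consistent score. Below, ``increasing'' is meant in the weak sense.

\begin{thm}\label{thm:scores}
Assume \textup{(R1)}. An $\F$-integrable $S\colon\A\times\R\to\R$ is consistent for $T$ if and only if, for every $x\in\A$ and almost every $y\in\R$,
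\begin{equation}\label{eq:S}
S(x,y)=\sum_{j=1}^2\Big(\gamma_j(x)V_j(x,y)-\one\{y\le x_j\}g_j(y)\Big)+p(x)V_3(x,y)-\phi(x_3)+a(y),
\end{equation}
where $a$ is measurable and
\begin{enumerate}[\upshape(i)]
\item $\phi\colon\R\to\R$ is convex, the infimum $p_-$ and the supremum $p_+$ of its subgradients are finite, and $p(x)\in\partial\phi(x_3)$ for all $x\in\A$;
\item $y\mapsto g_1(y)-\lambda p_+y$ and $y\mapsto g_2(y)+\lambda p_-y$ are increasing on $\R$;
\item $g_j(x_j-)\le\gamma_j(x)\le g_j(x_j+)$ for all $x\in\A$ and $j=1,2$.
\end{enumerate}
Such a score is strictly consistent if and only if $\phi$ is strictly convex.
\end{thm}

\begin{proof}
\emph{Preliminaries.} Let $\mathcal K$ be the class of distributions with a smooth, compactly supported density. Each $S(x,\cdot)$ is locally integrable, so $\bar S(x,G)$ is defined for $G\in\mathcal K$. For $t\in\A$ and continuous $G$, the equation $\bar V(t,G)=0$ says that
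\[
G(t_1)=\alpha,\qquad G(t_2)=\beta,\qquad \lambda\int_{t_1}^{t_2}y\dd G(y)=t_3.
\]
Let $\eta\ge0$ be smooth and integrable. For small $\varepsilon>0$, we can \emph{complete} $\varepsilon\eta$ to a probability density satisfying these equations by adding three smooth bumps: one far to the left, one far to the right, and one in any prescribed neighbourhood of $t_3$. Taking for $\eta$ the density of a member of $\F$ and using (R1), we see that $T(\F)=\A$.

Suppose that $S$ has the form \eqref{eq:S} with locally integrable $g_1,g_2$, with arbitrary $\gamma_1,\gamma_2,p$, and with an arbitrary function $\Phi(x)$ in place of $\phi(x_3)$. Let $x,t\in\A$ and $G\in\F\cup\mathcal K$ with $\bar V(t,G)=0$. As in the proof of Proposition \ref{prop:upper}, and after integrating by parts,
\[
\bar V_3(x,G)=x_3-t_3+\lambda\int_{t_2}^{x_2}(x_2-y)\dd G(y)-\lambda\int_{t_1}^{x_1}(x_1-y)\dd G(y),
\]
where the integrals are oriented. Consequently,
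\begin{equation}\label{eq:excess}
\begin{aligned}
\bar S(x,G)-\bar S(t,G)={}&\int_{t_1}^{x_1}\big(\gamma_1(x)-g_1(y)-\lambda p(x)(x_1-y)\big)\dd G(y)\\
&+\int_{t_2}^{x_2}\big(\gamma_2(x)-g_2(y)+\lambda p(x)(x_2-y)\big)\dd G(y)\\
&+\Phi(t)-\Phi(x)-p(x)(t_3-x_3).
\end{aligned}
\end{equation}

\emph{Sufficiency and strictness.} Under (i)--(iii), the functions $g_1(y)-\lambda p(x)y$ and $g_2(y)+\lambda p(x)y$ are increasing in $y$. So the $j$th integrand in \eqref{eq:excess} is non-negative for $y<x_j$ and non-positive for $y>x_j$, and all three lines are non-negative. If $\phi$ is strictly convex, then $p_-<p(x)<p_+$ and the two functions are strictly increasing. For $G\in\F$, the $j$th line is then positive whenever $x_j\ne t_j$, $j=1,2,3$. If $\phi$ is affine on an open interval, \eqref{eq:excess} vanishes when $(x_1,x_2)=(t_1,t_2)$ and $x_3,t_3$ lie in that interval, so $S$ is not strictly consistent.

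\emph{Necessity.} Let $S$ be consistent and put $H(F)=\bar S(T(F),F)$.

\emph{Step 1: the envelope formula.} For $F,G\in\F$, let $F_s=(1-s)F+sG$ and $e(s)=\bar S(T(F_s),G)-\bar S(T(F_s),F)$. For $0\le s<s'\le1$, consistency gives
\[
(s'-s)e(s')\le H(F_{s'})-H(F_s)\le(s'-s)e(s).
\]
So $e$ is decreasing on $[0,1]$, and passing to Riemann sums yields
\begin{equation}\label{eq:envelope}
H(G)-H(F)=\int_0^1e(s)\dd s.
\end{equation}

\emph{Step 2: score differences.} Write $I_0(x)=(-\infty,x_1)$, $I_1(x)=(x_1,x_2)$ and $I_2(x)=(x_2,\infty)$. Call a function \emph{$j$-trivial} on an interval if it is almost everywhere constant there (for $j=0,2$) or almost everywhere affine there (for $j=1$). Each component of $V(x,\cdot)$ is $j$-trivial on $I_j(x)$. We claim that $S(x,\cdot)-S(x',\cdot)$ is $j$-trivial on $I=I_j(x)\cap I_j(x')$ for all $x,x'\in\A$.

Take $F,G\in\F$ with $T(F)=x$ and $T(G)=x'$. Let $\eta\in C_c^\infty(I)$ satisfy $\int\eta(y)\dd y=0$ and, if $j=1$, also $\int y\eta(y)\dd y=0$. Put $h(y)=\int_{-\infty}^y\eta$. After scaling $\eta$, both $F+h$ and $G+h$ belong to $\F$. The quantiles of $F_s$ lie between those of $F$ and $G$, so $I\subseteq I_j(T(F_s))$. Hence $\int V(T(F_s),y)\eta(y)\dd y=0$, which means that $T(F_s+h)=T(F_s)$ for all $s$.

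The pairs $(F,G)$ and $(F+h,G+h)$ therefore have the same function $e$, and \eqref{eq:envelope} gives $H(F+h)-H(F)=H(G+h)-H(G)$. This says that $\int(S(x,y)-S(x',y))\eta(y)\dd y=0$. As $\eta$ was arbitrary subject to the moment conditions, the claim follows.

\emph{Step 3: the form of $S$.} Fix $j$ and choose $x^n\in\A$ such that $I_j(x^n)$ increases to $\R$. By Step 2, we can successively add constants (for $j=1$, affine functions) to the functions $S(x^n,\cdot)$ so that each agrees with its predecessor almost everywhere on $I_j(x^{n-1})$. This defines a locally integrable $a_j$ on $\R$. Every $I_j(x)$ lies in some $I_j(x^n)$, so $S(x,\cdot)-a_j$ is $j$-trivial on $I_j(x)$ for every $x\in\A$.

Set $g_1=a_1-a_0$, $g_2=a_2-a_1$ and $a=a_2$. The functions that are $j$-trivial on $I_j(x)$ for $j=0,1,2$ form, modulo null sets, a four-dimensional space with basis $1,V_1(x,\cdot),V_2(x,\cdot),V_3(x,\cdot)$. Hence $S$ has the form \eqref{eq:S} with some $\Phi(x)$ in place of $\phi(x_3)$, and \eqref{eq:excess} is available.

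\emph{Step 4: condition \textup{(i)}.} The expression \eqref{eq:excess} is non-negative also for $G\in\mathcal K$ with $\bar V(t,G)=0$. Indeed, take $F\in\F$ with $T(F)=t$, apply consistency to $(1-\varepsilon)G+\varepsilon F\in\F$, and let $\varepsilon\to0$.

Let $x_3=t_3$. Choose $G\in\mathcal K$ with mass $\alpha$ to the left of $x_1$ and $t_1$, mass $1-\beta$ to the right of $x_2$ and $t_2$, and the remaining mass in a narrow symmetric bump at $x_3$. Then $\bar V(x,G)=\bar V(t,G)=0$ and both integrals in \eqref{eq:excess} vanish. Thus $\Phi(t)\ge\Phi(x)$, and equality holds by symmetry. We may therefore write $\Phi(x)=\phi(x_3)$.

Next, taking $(t_1,t_2)=(x_1,x_2)$ gives $\phi(t_3)\ge\phi(x_3)+p(x)(t_3-x_3)$ for all $t_3\in(x_1,x_2)$. The interval $(x_1,x_2)$ is arbitrary, so $\phi$ is convex on $\R$ and $p(x)\in\partial\phi(x_3)$. Finiteness of $p_\pm$ is shown in the next step.

\emph{Step 5: conditions \textup{(ii)} and \textup{(iii)}.} Take $t=(t_1,x_2,x_3)$ with $t_1<x_3$, so that only the first line of \eqref{eq:excess} remains. By completion, the density of $G\in\mathcal K$ between $t_1$ and $x_1$ can be a small multiple of any non-negative test function supported there. It follows that
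\begin{equation}\label{eq:mono}
g_1(y)-\lambda p(x)y\le\gamma_1(x)-\lambda p(x)x_1\le g_1(y')-\lambda p(x)y'
\end{equation}
for almost all $y<x_1$ and $y'\in(x_1,x_3)$, and hence for all Lebesgue points $y,y'$ of $g_1$ in these ranges.

Given Lebesgue points $y<y'$, choose $x_1$ between them and let $x_3\to\infty$, with $x_2=x_3+1$. Then $p(x)\to p_+$, so $g_1(y')-g_1(y)\ge\lambda p_+(y'-y)$. Thus $p_+<\infty$, and after a change on a null set $g_1$ satisfies (ii). Letting $y\uparrow x_1$ and $y'\downarrow x_1$ in \eqref{eq:mono} gives (iii) for $j=1$.

In the same way, $t=(x_1,t_2,x_3)$ yields
\[
g_2(y)+\lambda p(x)y\le\gamma_2(x)+\lambda p(x)x_2\le g_2(y')+\lambda p(x)y'
\]
for Lebesgue points $y\in(x_3,x_2)$ and $y'>x_2$. Letting $x_3\to-\infty$ gives $p_->-\infty$ and the assertions about $g_2$.
\end{proof}

\begin{rem}
The scores of \citet[Theorem 3.2]{FZ2021} are those with $\gamma_j(x)=g_j(x_j)$ and with $p$ depending on $x_3$ only. The functions $g_1,g_2$ have countably many jumps and $\phi$ has countably many kinks. So every consistent score agrees with one of theirs, almost everywhere in $y$, for all $x$ outside countably many planes parallel to the coordinate planes. On those planes, Theorem \ref{thm:scores} describes exactly the remaining freedom. In contrast to their Theorem 3.5, it needs no differentiability or continuity of the score, and it covers scores that are not strictly consistent. Their theorem, on the other hand, also addresses smaller action domains.
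\end{rem}

\section{Implications for backtesting and regression}\label{sec:discussion}

Modelling two conditional quantiles is the visible cost of backtesting or estimating RVaR with a scoring function. Our results show that it cannot be avoided. Under (R1), let $S$ be strictly consistent for an identifiable or continuous $\Gamma$ from which RVaR can be computed. Then $\Gamma$ has at least three components and reveals both quantiles. If it has exactly three, Theorems \ref{thm:unique} and \ref{thm:scores} show that on $\Gamma(\F)$ the score is a relabelled version of \eqref{eq:S}.

The complexity $\kappa$ also guides the design of risk measures. An $L$-functional can be elicited through finitely many reports only if its weighting measure consists of a step function and finitely many atoms, and each knot costs one further report. In particular, smoothing the trimming weights of RVaR raises its complexity from three to infinity.

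We have proved the uniqueness statement of Theorem \ref{thm:unique} only under (R1) together with (I) or (C). We do not know whether it holds under (S). All results concern point-valued reports and scores that use one observation at a time.

\appendix
\section{Appendix}

\begin{lem}\label{lem:baire}
Let $\Gamma$ satisfy \textup{(S)}, and let $O$ be an open ball in a finite-dimensional space of functions with $F+O\subseteq\F$. Then $h\mapsto\Gamma(F+h)$ is continuous on some open ball $O'\subseteq O$.
\end{lem}

\begin{proof}
Write $\A=\bigcup_n\A_n$ with non-empty compact $\A_n$, and put
\[
H(h)=\min_{x\in\A}\bar S(x,F+h),\qquad H_n(h)=\min_{x\in\A_n}\bar S(x,F+h).
\]
The first minimum is attained by consistency and the second by lower semicontinuity. Both functions are finite and concave on $O$, hence continuous. By strict consistency, $\{h\mid\Gamma(F+h)\in\A_n\}=\{H_n=H\}$. These relatively closed sets cover $O$, so by Baire's theorem one of them contains an open ball $O'$.

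Let $h_i\to h$ in $O'$ and $x_i=\Gamma(F+h_i)\in\A_n$. By compactness, it suffices to show that every limit point $x\in\A_n$ of $(x_i)$ equals $\Gamma(F+h)$. Put $\varepsilon_i=\|h_i-h\|^{1/2}+1/i$ and $\tilde h_i=h+(h_i-h)/\varepsilon_i$. Then $\varepsilon_i\to0$, $\tilde h_i\to h$ and $h_i=(1-\varepsilon_i)h+\varepsilon_i\tilde h_i$. For large $i$,
\[
H(h_i)=\bar S(x_i,F+h_i)\ge(1-\varepsilon_i)\bar S(x_i,F+h)+\varepsilon_iH(\tilde h_i).
\]
Hence $\limsup_i\bar S(x_i,F+h)\le H(h)$. Lower semicontinuity gives $\bar S(x,F+h)\le H(h)$, and strict consistency gives $x=\Gamma(F+h)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:approx}]
Under (R1), let $v\in C_c^\infty(\R)$. For small $|t|$ the density $F'+tv'$ is positive and at most $2F'$, so $v\in L(\F,F)$.

Under (R2), let $\F$ contain the translates of a distribution with density $f_0$. We first show that $\D$ is dense in $C^\infty(\R)$. A continuous linear functional on $C^\infty(\R)$ is a compactly supported Schwartz distribution $\nu$. If $\nu$ annihilates $\D$, it takes the same value on all the translates. Differentiating in the shift gives $\langle\nu,f_0(\cdot-b)\rangle=0$ for all $b\in\R$. The Fourier transform of $f_0$ does not vanish near the origin, so the Fourier transform of $\nu$ vanishes there. Being entire, it vanishes identically, and $\nu=0$. Density follows from the Hahn--Banach theorem.

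Now choose $e_n\in\D$ close to $v_n$. There are $G_1,\dots,G_M\in\F$ such that all $e_n$ are linear combinations of the differences $G_l-G_{l'}$. For small $\varepsilon>0$, the distribution $G=(1-\varepsilon)F+\varepsilon M^{-1}\sum_lG_l\in\F$ is close to $F$, and these differences belong to $L(\F,G)$.
\end{proof}

\end{document}
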